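\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\jj}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
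\newcommand{\scrX}{\mathscr{X}}
\newcommand{\Mext}{M_{\mathrm{ext}}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\grad}{\operatorname{grad}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On bound states of the Dirac equation\\ outside a stationary black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirac equation outside a stationary black hole with a bifurcate
horizon, in any dimension. The black hole is either static or rotating, with
timelike orbits of the symmetry group. No separation of variables and no field
equations are assumed, and the spinor may be coupled to gauge fields and matrix
potentials. We prove that there are no bound states. We then prove that the
spectrum is purely absolutely continuous whatever the geometry at infinity, so
that the charge leaves every compact set. We also prove a no-hair theorem:
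a solution with time-periodic current, regular on the future horizon and of
finite charge at infinity, vanishes. For self-gravitating Dirac fields, this
removes the assumption of spherical symmetry from the theorem of Finster,
Smoller, and Yau.
\end{abstract}

\section{Introduction}

This article concerns the singular spectrum of the Dirac operator in the
exterior of a black hole. This spectrum decides whether a spinor field can stay
in equilibrium with the hole, that is, whether black holes can have
\emph{Dirac hair}.

Bosonic hair exists. The massive Klein--Gordon equation on the Kerr spacetime
has localized time-periodic solutions \cite{Hod,SR}. They give rise to hairy
black holes, found numerically in \cite{HR} and constructed rigorously in
\cite{CSR}. In the absence of a horizon, self-gravitating Dirac fields also form
equilibrium states, both spherical \cite{FSYstar,RN} and, numerically, spinning
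\cite{HPRS}. It has long been expected that no horizon can be placed inside such
a state, the usual reason given being that fermions show no superradiance.
This reason explains why no charge crosses the horizon in equilibrium.
It does not show that the field is zero.

We consider the equation
\begin{equation}\label{dirac}
\cD\psi:=\jj\gamma^\mu\nabla_\mu\psi+W\psi=0
\end{equation}
on a stationary spacetime. The connection $\nabla$ includes the gauge fields.
The endomorphism $W$ includes the mass, and possibly Yukawa couplings, anomalous
moments, or a self-interaction evaluated on a given solution.

\begin{definition}
A \emph{bound state} is a nonzero solution of \eqref{dirac} of the form
$e^{-\jj\lambda t}u(x)$, with $\lambda\in\R$ and $u$ of finite charge.
\end{definition}

\noindent
The earlier results fall into three groups.
\begin{enumerate}
\item
For self-gravitating fields, Finster, Smoller, and Yau proved that static
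\emph{spherically symmetric} black holes carry no Dirac hair, first in
Einstein--Dirac--Maxwell theory \cite{FSY1} and then with Yang--Mills fields
\cite{FSY2}.
\item
For test fields, Finster, Kamran, Smoller, and Yau excluded time-periodic
normalizable solutions on the non-extreme Kerr--Newman spacetime and on a class
of metrics where the equation \emph{separates} \cite{FKSY1}. They proved local
decay on Kerr--Newman in \cite{FKSY2}. See \cite{HN} for scattering on Kerr,
\cite{BC1,BC2} for a nonzero cosmological constant, and \cite{DK} for the
five-dimensional Myers--Perry metric. These backgrounds are all separable.
\item
On the extreme Kerr spacetime, bound states do exist \cite{Schmid}.
\end{enumerate}
A hairy black hole would not be one of the explicit metrics in the second
group, and there is no reason for its Dirac equation to separate. To our
knowledge, the no-hair problem for Dirac fields has therefore remained open
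outside spherical symmetry.

We solve this problem for black holes with a bifurcate horizon and timelike
orbits of the symmetry group (Assumption~\ref{ass}). This class contains static
black holes without any spatial symmetry, as well as non-extreme rotating black
holes in the usual Lewis--Papapetrou form. We prove that there are no bound
states (Theorem~\ref{th-absence}), that there is no singular continuous spectrum
(Theorem~\ref{th-ac}), and that there is no hair (Theorem~\ref{th-hair}).
Degenerate horizons are not treated; by the third item, the first of these
statements fails for them.

\medskip

The key idea is taken from the work of Boussa\"id and Comech \cite{BoCo} on the
nonlinear Dirac equation, which extends that of Berthier and Georgescu
\cite{BG}. When every channel of a Dirac-type operator is open, a multiplier
built on the generator of dilations gives a Carleman estimate for a whole range
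of weights, from bounded to arbitrarily steep. The estimate absorbs decaying
matrix potentials regardless of their structure. It forces an eigenfunction to
vanish near infinity, and unique continuation does the rest.

In \cite{BoCo} this applies only beyond the embedded thresholds. We use it at
the horizon instead of at spatial infinity. There the mass is redshifted to
zero, so every channel is open at every real frequency, and the relevant
dilations are those of the distance to the horizon. The estimates of
\cite{BG,BoCo} are Euclidean, so we prove a new one for this geometry.

Other ideas enter as well. Letting the exponent of the weight tend to infinity
in a monotone quadratic functional goes back to Kato \cite{Kato}. For a static
black hole the horizon is an asymptotically hyperbolic end of the optical
metric. In the static massless case, our local uniqueness statement is thus
close to a theorem of Mazzeo \cite{Mazzeo} and to its counterpart for the Dirac
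operator \cite{GMP}. Carleman estimates at bifurcate horizons were introduced,
for regular solutions of wave equations, by Ionescu and Klainerman \cite{IK}.
The study of the singular spectrum through the size of generalized
eigenfunctions is in the spirit of \cite{GP,KL}.

\medskip

The paper is organized as follows. Section~\ref{sect-results} contains the
statements. The Carleman estimate and its consequences are proved in
Section~\ref{sect-carleman}. In Section~\ref{sect-horizon} we bring the Dirac
operator near the horizon to the form this estimate requires. Absolute
continuity is proved in Section~\ref{sect-ac}, and the no-hair theorem in
Section~\ref{sect-hair}. Interior regularity and unique continuation are in
Appendix~\ref{sect-ucp}.

\subsection{Notations}

Let $(M,g)$ be a smooth time-oriented Lorentzian manifold of dimension
$n+1\ge3$ and signature $(-,+,\dots,+)$. Let $\cS\to M$ be a complex vector
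bundle of finite rank with a nondegenerate Hermitian form $(\cdot,\cdot)$,
a Clifford multiplication $\gamma$, and a connection $\nabla$ for which both are
parallel. We require that
\[
\gamma(X)^2=-g(X,X),\qquad (\gamma(X)\chi,\psi)=(\chi,\gamma(X)\psi),
\]
and that $(\cdot,\gamma(X)\,\cdot)$ be positive definite when $X$ is future
timelike. The main example is the spinor bundle tensored with a Hermitian bundle
carrying a unitary connection. In \eqref{dirac},
$\gamma^\mu\nabla_\mu=\sum g^{\mu\nu}\gamma(e_\mu)\nabla_{e_\nu}$, and $W$ is
symmetric for $(\cdot,\cdot)$. Thus $\cD$ is formally symmetric.

The \emph{current} of $\psi$ is the vector field $J$ defined by
\[
-g(J,X)=(\psi,\gamma(X)\psi).
\]
It is future causal or zero, and it is divergence-free if $\cD\psi=0$.

If a Lie group acts on the bundle $\cS\to M$ and $X$ is one of its generators,
$\cL_X$ denotes the corresponding Lie derivative of sections. The difference
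$\cL_X-\nabla_X$ is a smooth endomorphism of $\cS$. The letter $C$ denotes
constants which may change from line to line.

\section{Main results}\label{sect-results}

\begin{assumption}\label{ass}
The group $G=\R\times\TT^k$, $k\ge0$, acts smoothly on $\cS\to M$ and preserves
$g$, $\gamma$, $\nabla$, and $(\cdot,\cdot)$. Its generators are $T$ and the
$2\pi$-periodic fields $\Phi_1,\dots,\Phi_k$. There is a smooth, connected,
$\TT^k$-invariant spacelike hypersurface with boundary
$\overline\Sigma=\Sigma\cup\p\Sigma$, with future unit normal $\nu$, such that:
\begin{enumerate}
\item[(A1)]
The flow of $T$ maps $\R\times\Sigma$ diffeomorphically onto an open set
$\Mext$, and $a:=-g(T,\nu)>0$ on $\Sigma$.
\item[(A2)]
$\p\Sigma$ is compact and nonempty. For each of its components $\cB$ there is
$\Omega\in\R^k$ such that $K=T+\sum_j\Omega_j\Phi_j$ vanishes on $\cB$.
\item[(A3)]
At each point of $\Mext$, some linear combination of $T,\Phi_1,\dots,\Phi_k$ is
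timelike.
\end{enumerate}
The endomorphism $W$ is smooth and $G$-invariant on $\Mext$, and its restriction
to $\Sigma$ is bounded near $\p\Sigma$.
\end{assumption}

We write $T=a\nu+\beta$, with $\beta$ tangent to $\overline\Sigma$.

\begin{remark}
Condition (A2) says that each $\cB$ is the bifurcation surface of a
nondegenerate Killing horizon; see \cite{RW} on the existence of such surfaces.
Condition (A3) holds whenever $\beta$ is pointwise a combination of the
$\Phi_j$, since then so is $a\nu-T$. This covers static metrics ($k=0$,
$\beta=0$) and metrics in the Lewis--Papapetrou form, ergoregions included.
The torus may be a finite cover of the group of rotations, so that it acts on
spinors. The number and topology of the horizons are arbitrary, and nothing is
assumed about the other ends of $\Sigma$.
\end{remark}

We use the coordinates $(t,x)\in\R\times\Sigma$ on $\Mext$ and identify the
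fibers of $\cS$ along the flow, so that $\cL_T=\p_t$. Since $\grad t=-\nu/a$,
\begin{equation}\label{def-H0}
\cD=-a^{-1}\gamma(\nu)\,(\jj\p_t-H_0),
\end{equation}
where $H_0$ is a first order differential operator on $\Sigma$. Let $\scrX$ be
the Hilbert space of sections over $\Sigma$ of finite charge,
\[
\norm{u}_\scrX^2=\int_\Sigma(u,\gamma(\nu)u)\,d\mathrm{vol}_\Sigma .
\]
As $\cD$ is formally symmetric and
$d\mathrm{vol}_g=a\,dt\,d\mathrm{vol}_\Sigma$, the operator $H_0$ is symmetric
on $C_c^\infty(\Sigma,\cS)\subset\scrX$. It commutes with the unitary action of
$\TT^k$. We say that $u$ is \emph{of type} $\ell\in\Z^k$ if
$\cL_{\Phi_j}u=\jj\ell_ju$ for all $j$. The projection $\Pi_\ell$ onto such
sections is given by integration over the torus.

\subsection{Carleman estimates}

In this subsection $\cB$ is any closed Riemannian manifold with a Hermitian
vector bundle. We write $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ for the
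$L^2$ product and norm on $\cB$, and a prime for $\p_r$.

\begin{definition}\label{def-P}
A \emph{horizon operator} on $[r_0,\infty)\times\cB$, $r_0\ge0$, is an operator
\[
P=\p_r-\jj L+S(r)+V(r),\qquad S(r)=e^{-r}A(e^{-r}),
\]
with the following properties:
\begin{enumerate}
\item
$A(\rho)$, $0\le\rho\le e^{-r_0}$, is a smooth family of formally self-adjoint
elliptic first order differential operators on $\cB$;
\item
$L$ is a smooth Hermitian endomorphism, independent of $r$, which anticommutes
with the principal symbol of $A(0)$;
\item
$V$ is a smooth endomorphism, not necessarily Hermitian, with $|V|\le Ce^{-r}$.
\end{enumerate}
\end{definition}

For a smooth section $\phi$ and $\tau\ge0$, we set $v=e^{\tau r}\phi$ and
define the following functions of $r$:
\begin{align}
E_\tau&=\big\langle v,(\tau^2+\tfrac14+L^2)v\big\rangle
-\Re\big\langle Sv,(\tau+\tfrac12+\jj L)v\big\rangle,\label{def-E}\\
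Y_\tau&=\norm{Sv}^2+(1+\tau)^2\norm{v}^2.\nonumber
\end{align}

\begin{theorem}[Carleman estimate at the horizon]\label{th-carleman}
Let $P$ be a horizon operator. There is $C_0>0$ such that for all $\tau\ge0$,
all $r\ge r_0$, and all smooth $\phi$, one has $|E_\tau|\le C_0Y_\tau$ and,
with $f=e^{\tau r}P\phi$,
\begin{equation}\label{car}
E_\tau'\ \ge\ \tfrac13\big(\norm{Sv}^2+\tau^2\norm{v}^2\big)
-C_0e^{-r}Y_\tau-C_0Y_\tau^{1/2}\norm{f}-\tfrac{\tau}{2}\norm{f}^2 .
\end{equation}
\end{theorem}

This theorem is proved in Section~\ref{sect-carleman}.

\begin{remark}
If $\phi$ has compact support in a region where $r$ is large, integrating
\eqref{car} gives the familiar form
\[
\int\big(\norm{e^{\tau r}S\phi}^2+\tau^2\norm{e^{\tau r}\phi}^2\big)\,dr
\le C\tau\int\norm{e^{\tau r}P\phi}^2\,dr,\qquad\tau\ge1 .
\]
It is essential for us that \eqref{car} holds down to $\tau=0$, and that there
is no condition on the size or the invertibility of $L$.
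\end{remark}

\subsection{Absence of embedded eigenstates}

\begin{theorem}\label{th-absence}
Let Assumption~\ref{ass} hold. Let $\lambda\in\R$, and let
$u\in L^2_{\mathrm{loc}}(\Sigma,\cS)$ satisfy $H_0u=\lambda u$ in the sense of
distributions. If $u$ is square integrable near one component of $\p\Sigma$,
then $u=0$. In particular, there are no bound states.
\end{theorem}

\begin{proof}
Each $\Pi_\ell u$ satisfies the same hypotheses, so we may assume that $u$ is of
type $\ell$. Then $u$ is smooth by Lemma~\ref{lemma-reg}. Near the given
component, Proposition~\ref{prop-normal} turns $u$ into a square integrable
solution of $P\phi=0$, with $P$ a horizon operator. Lemma~\ref{lemma-sign} gives
$E_0\le0$ for large $r$. By Proposition~\ref{prop-rellich}, $u$ vanishes near
this component, and by Lemma~\ref{lemma-ucp} it vanishes on $\Sigma$.
\end{proof}

\subsection{Absolute continuity and local decay}

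\begin{theorem}\label{th-ac}
Let Assumption~\ref{ass} hold. Let $H$ be any self-adjoint extension of
$H_0|_{C_c^\infty}$ in $\scrX$ which commutes with the action of $\TT^k$.
Then the spectrum of $H$ is purely absolutely continuous. For every $u\in\scrX$
and every compact $\cK\subset\Sigma$,
\begin{equation}\label{decay}
\lim_{t\to\pm\infty}\norm{1_\cK\,e^{-\jj tH}u}_\scrX=0 .
\end{equation}
\end{theorem}

This theorem is proved in Section~\ref{sect-ac}. The freedom in the choice of
$H$ allows for mirrors and for boundary conditions at an anti-de Sitter
infinity.

\subsection{Absence of Dirac hair}

A field of physical interest is only required to be regular on the future
horizon, and a priori its charge on $\Sigma$ may diverge at $\p\Sigma$.
Let $\mathbf n$ be the unit normal to $\p\Sigma$ in $\overline\Sigma$ pointing
into $\Sigma$. The \emph{future horizon} $\cH^+$ is the union of the null
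geodesics leaving $\p\Sigma$ in the directions $\nu+\mathbf n$, without their
initial points. We add a condition which prevents charge from being supplied
from infinity:
\begin{enumerate}
\item[(A4)]
$\overline\Sigma$ is complete as a metric space, and $a+|\beta|$ is bounded.
\end{enumerate}
It holds for asymptotically flat and asymptotically Kaluza--Klein black holes.
It also holds when $\overline\Sigma$ is compact, as in the presence of a
cosmological horizon.

\begin{theorem}[No Dirac hair]\label{th-hair}
Let Assumption~\ref{ass} and \textup{(A4)} hold. Let $\psi$ be a smooth solution
of \eqref{dirac} on $\Mext$ whose current $J$ has the following properties:
\begin{enumerate}
\item
$J$ is periodic in $t$, with some period $p>0$;
\item
every point of $\cH^+$ has a neighborhood $O$ such that $J$ is bounded on
$O\cap\Mext$;
\item
$\int_0^p\int_{\Sigma\setminus\cK}(-g(J,\nu))\,d\mathrm{vol}_\Sigma\,dt<\infty$
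for some compact $\cK\subset\overline\Sigma$.
\end{enumerate}
Then $\psi=0$.
\end{theorem}

This theorem is proved in Section~\ref{sect-hair}.

\begin{remark}
The first property holds if $\psi(t+p)=e^{\jj\theta}\psi(t)$ with
$\theta\in\R$. Since no equation is imposed on $g$, $\nabla$, or $W$, the
theorem applies to solutions of coupled systems, such as the
Einstein--Dirac--Yang--Mills--Higgs equations. It also applies to the Soler
self-interaction $W=m+F((\psi,\psi))$ with smooth real $F$, provided that
$(\psi,\psi)$ is $G$-invariant and locally bounded near $\cH^+$. Indeed, the
flow used in Lemma~\ref{lemma-boost} then shows that $W$ is bounded near
$\p\Sigma$.
\end{remark}

For a charged field, no assumption on the time dependence of $\psi$ is needed.

\begin{corollary}
Consider a solution of the Einstein--Dirac--Maxwell equations, with any
cosmological constant and nonzero coupling charge, in which $\psi$ is smooth on
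$\Mext$. Assume that the metric and the electromagnetic connection satisfy
Assumption~\ref{ass} and \textup{(A4)}, and that the electric flux through the
boundaries of some smooth compact exhaustion of $\overline\Sigma$ is bounded.
Then $\psi=0$, and the solution is an Einstein--Maxwell black hole.
\end{corollary}

\begin{proof}
By the Maxwell equations, $J$ is a nonzero multiple of the divergence of the
electromagnetic field. Hence $J$ is $G$-invariant and extends smoothly to $M$.
Since $-g(J,\nu)\ge0$, Gauss's law shows that this density is integrable on
$\Sigma$. Now Theorem~\ref{th-hair} applies.
\end{proof}

\section{Carleman estimates}\label{sect-carleman}

We fix a horizon operator $P$; constants in this section depend only on $P$.
Put $\Gamma=SL+LS$.

\begin{lemma}\label{lemma-errors}
For all $r\ge r_0$ and all smooth sections $v$ over $\cB$,
\[
\norm{\Gamma v}+\norm{(S'+S)v}\le Ce^{-r}\big(\norm{Sv}+\norm{v}\big).
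\]
\end{lemma}

\begin{proof}
Write $\rho=e^{-r}$. Uniform ellipticity gives
$\rho\norm{v}_{H^1}\le C(\norm{Sv}+\norm{v})$. We have
$S'+S=-\rho^2\p_\rho A$. The operator $A(0)L+LA(0)$ is of order zero, and
$A(\rho)-A(0)=O(\rho)$ as a map $H^1\to L^2$. Hence both terms on the left are
bounded by $C(\rho\norm{v}+\rho^2\norm{v}_{H^1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-carleman}]
The bound on $|E_\tau|$ follows from the Cauchy--Schwarz inequality. Set
\[
Z=\tau-\tfrac12+\jj L,\qquad w=(Z-S)v .
\]
Then
\begin{equation}\label{eq-v}
v'=w+\tfrac12v+f-Vv .
\end{equation}
Up to the forcing terms, $w$ is thus the generator of dilations in
$\rho=e^{-r}$ applied to $v$. We have $E_\tau=\langle v,\cM v\rangle$ with the
formally self-adjoint multiplier
\[
\cM=\tau^2+\tfrac14+L^2-(\tau+\tfrac12)S-\tfrac{\jj}{2}(SL-LS)
=Z^*Z+\tau-(Z^*+1)S-\tfrac{\jj}{2}\Gamma .
\]
Since $\tau-Z=\frac12-\jj L$,
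\begin{equation}\label{Mv}
\cM v=(Z^*+1)w+(\tfrac12-\jj L)v-\tfrac{\jj}{2}\Gamma v .
\end{equation}
We differentiate $E_\tau$, using \eqref{eq-v} and $S'=-S+(S'+S)$:
\begin{align*}
E_\tau'={}&2\Re\langle\cM v,w\rangle+E_\tau+\Re\langle Sv,(Z+1)v\rangle\\
&-\Re\langle(S'+S)v,(Z+1)v\rangle+2\Re\langle\cM v,f-Vv\rangle .
\end{align*}
By \eqref{def-E} and \eqref{Mv}, the first line on the right equals
\[
(2\tau+1)\norm{w}^2+2\Re\langle(\tfrac12-\jj L)v,w\rangle
+\norm{(\tfrac12-\jj L)v}^2+\tau^2\norm{v}^2-\Re\langle\jj\Gamma v,w\rangle .
\]
We complete the square, noting that $w+(\frac12-\jj L)v=(\tau-S)v$, and obtain
the identity
\begin{equation}\label{identity}
\begin{split}
E_\tau'={}&2\tau\norm{w}^2+\norm{(S-\tau)v}^2+\tau^2\norm{v}^2
+2\Re\langle\cM v,f\rangle\\
&-\Re\langle\jj\Gamma v,w\rangle-\Re\langle(S'+S)v,(Z+1)v\rangle
-2\Re\langle\cM v,Vv\rangle .
\end{split}
\end{equation}
Uniformly in $\tau\ge0$, we have
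\[
\norm{w}+\norm{(Z+1)v}\le CY_\tau^{1/2},\qquad
\norm{\cM v}\le\tau\norm{w}+CY_\tau^{1/2}\le C(1+\tau)Y_\tau^{1/2}.
\]
These bounds, Lemma~\ref{lemma-errors}, and
$(1+\tau)\norm{Vv}\le Ce^{-r}Y_\tau^{1/2}$ show that the second line of
\eqref{identity} is at most $Ce^{-r}Y_\tau$ in absolute value. Moreover,
\[
2|\langle\cM v,f\rangle|\le2\tau\norm{w}^2+\tfrac{\tau}{2}\norm{f}^2
+CY_\tau^{1/2}\norm{f},
\]
and $\norm{Sv}^2+\tau^2\norm{v}^2\le3\big(\norm{(S-\tau)v}^2+\tau^2\norm{v}^2\big)$.
This proves \eqref{car}.
\end{proof}

We turn to the consequences of \eqref{car}. With $z=(\frac12+\jj L)\phi$, we
have
$E_0=\norm{z}^2-\Re\langle S\phi,z\rangle\ge\frac12\norm{z}^2-\frac12\norm{S\phi}^2$
and $\norm{z}^2\ge\frac14\norm{\phi}^2$. Therefore
\begin{equation}\label{Y0}
Y_0\le8E_0+5\norm{S\phi}^2 .
\end{equation}
Below, $\norm{\cdot}_{L^2}$ is the norm of $L^2([r_0,\infty)\times\cB)$.

\begin{lemma}\label{lemma-sign}
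There are $r_1$ and $C$ such that every smooth $\phi$ with
$\phi,\,P\phi\in L^2$ satisfies
\[
E_0(r)\le C\norm{P\phi}_{L^2}\big(\norm{\phi}_{L^2}+\norm{P\phi}_{L^2}\big),
\qquad r\ge r_1 .
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty((r_0,\infty))$ and $\xi=\chi\phi$. Integration by parts
gives
\[
\norm{\xi'+S\xi}_{L^2}^2=\norm{\xi'}_{L^2}^2+\norm{S\xi}_{L^2}^2
-\int\langle\xi,S'\xi\rangle\,dr .
\]
By Lemma~\ref{lemma-errors}, it follows that
$\norm{S\xi}_{L^2}\le C(\norm{\xi'+S\xi}_{L^2}+\norm{\xi}_{L^2})$.
Here $\xi'+S\xi=\chi P\phi+(\chi'+\jj\chi L-\chi V)\phi$. We take cutoffs,
bounded in $C^1$, which equal $1$ on intervals exhausting $[r_0+1,\infty)$,
and obtain
\begin{equation}\label{elliptic}
\int_{r_0+1}^\infty Y_0\,dr\le C\big(\norm{\phi}_{L^2}+\norm{P\phi}_{L^2}\big)^2 .
\end{equation}

Choose $r_1\ge r_0+1$ with $C_0e^{-r_1}\le1/15$. For $r\ge r_1$, \eqref{car}
with $\tau=0$ and \eqref{Y0} give
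\[
E_0'\ge-8C_0e^{-r}E_0-C_0Y_0^{1/2}\norm{P\phi}.
\]
The factor $b(r)=\exp(-8C_0e^{-r})$ lies in $[\frac12,1]$, and
$(bE_0)'\ge-C_0Y_0^{1/2}\norm{P\phi}$. Since $|E_0|\le C_0Y_0$ is integrable,
$E_0$ tends to zero along some sequence going to infinity. Integrating up to the
points of this sequence, we get
\[
E_0(r)\le2C_0\int_{r_1}^\infty Y_0^{1/2}\norm{P\phi}\,dr .
\]
The Cauchy--Schwarz inequality and \eqref{elliptic} finish the proof.
\end{proof}

\begin{proposition}\label{prop-rellich}
Let $\phi$ be a smooth solution of $P\phi=0$ such that $E_0(r)\le0$ for all
large $r$. Then $\phi(r)=0$ for all large $r$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We claim that, for $\tau\ge0$ and $c>0$,
\begin{equation}\label{gain}
E_\tau\le0\ \text{ and }\ E_\tau'\ge cY_\tau\ \text{ for large }r
\quad\Longrightarrow\quad
\int^\infty Y_{\tau+\delta}\,dr<\infty,\qquad\delta=\frac{c}{4C_0}.
\end{equation}
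Indeed, $|E_\tau|'\le-cY_\tau\le-4\delta|E_\tau|$. Hence
$c\int_r^\infty Y_\tau\le|E_\tau(r)|\le C_\phi e^{-4\delta r}$, with $C_\phi$
independent of $r$. The claim follows from
$Y_{\tau+\delta}\le(1+\delta)^2e^{2\delta r}Y_\tau$.

{\bf Step 2.} By \eqref{Y0} and the hypothesis, $Y_0\le5\norm{S\phi}^2$ for
large $r$. Then \eqref{car} gives $E_0'\ge Y_0/30$ for large $r$.
By \eqref{gain}, $Y_{\tau_1}$ is integrable for some $\tau_1>0$.

{\bf Step 3.} For $\tau\ge\tau_1$ we have
$\norm{Sv}^2+\tau^2\norm{v}^2\ge\tau_1^2(1+\tau_1)^{-2}Y_\tau$. By \eqref{car},
there are $c_1>0$ and $r_2$, \emph{independent of} $\tau\ge\tau_1$, such that
\[
E_\tau'\ge c_1Y_\tau,\qquad r\ge r_2 .
\]
Suppose that $Y_\tau$ is integrable. Then $E_\tau$ is integrable and
nondecreasing on $[r_2,\infty)$, so it is nonpositive there. By \eqref{gain},
$Y_{\tau+\delta_1}$ is integrable, with $\delta_1=c_1/(4C_0)$. By induction,
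$E_\tau\le0$ on $[r_2,\infty)$ for all $\tau=\tau_1+j\delta_1$, $j=0,1,\dots$

{\bf Step 4.} For fixed $r\ge r_2$, the definition \eqref{def-E} gives
\[
e^{-2\tau r}E_\tau(r)=\tau^2\norm{\phi(r)}^2+O(\tau),\qquad\tau\to\infty .
\]
Together with Step 3, this shows that $\phi(r)=0$.
\end{proof}

\section{The Dirac operator near the horizon}\label{sect-horizon}

We fix a component $\cB$ of $\p\Sigma$ and the field $K$ from (A2). The $\Phi_j$
are tangent to $\Sigma$, so $a=-g(K,\nu)$.

\begin{lemma}\label{lemma-collar}
There is a constant $\kappa>0$ such that, on $\cB$,
\begin{equation}\label{boost}
\nabla_{\mathbf n}K=\kappa\nu,\qquad\nabla_\nu K=\kappa\mathbf n,\qquad
\nabla_XK=0\quad\text{for }X\in T\cB .
\end{equation}
There is a collar $\cC=[0,\rho_0]\times\cB\subset\overline\Sigma$, with a
$\TT^k$-invariant first coordinate $\rho$ and $\rho_0\le1$, on which the
following hold, with smoothness understood up to $\rho=0$:
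\begin{enumerate}
\item
$K=Ne_0$, where $e_0$ is a smooth future unit timelike field equal to $\nu$ on
$\cB$. The functions $N/\rho$ and $a/\rho$ are smooth and positive, and equal
$\kappa$ on $\cB$.
\item
The orthogonal projection of $X\in T\cC$ onto $e_0^\perp$ is
$\hat X=X+\theta(X)K$, where $\theta$ is a smooth one-form.
\item
The Riemannian metric $h(X,X')=g(\hat X,\hat X')$ has the form
$d\rho^2+h_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\nabla K$ is skew and vanishes on $T\cB$, which gives \eqref{boost}
with a function $\kappa$. The derivative of $\nabla K$ is a curvature term
linear in $K$, so it vanishes on $\cB$, and $\kappa$ is constant. A Killing
field which vanishes at a point together with its derivative vanishes nearby.
Since $a>0$ on $\Sigma$, we conclude that $\kappa>0$.

The quotient of $K|_{\overline\Sigma}$ by a boundary defining function is
smooth, and on $\cB$ it is a positive multiple of $\nu$. Thus $K$ is timelike on
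$\Sigma$ near $\cB$, the function $N=\sqrt{-g(K,K)}$ is a boundary defining
function, and $e_0=K/N$ is smooth. Since $g(X,e_0)=0$ on $\cB$, the form
$\theta(X)=g(X,e_0)/N$ is smooth. The metric $h$ is smooth and
$\TT^k$-invariant near $\cB$, and it agrees with $g$ at points of $\cB$.
Let $\rho$ be the $h$-distance to $\cB$, and use normal coordinates. Then
$\p_\rho=\mathbf n$ on $\cB$, and the boundary values of $N/\rho$ and $a/\rho$
follow from \eqref{boost}.
\end{proof}

\begin{proposition}\label{prop-normal}
Let $\lambda\in\R$ and $\ell\in\Z^k$. There are an identification of $\cS|_\cC$
with the pull-back of $\cS|_\cB$ and a horizon operator $P$ in the variable
$r=-\log\rho$ with the following property. If $u$ is a smooth section over
$\Sigma$ of type $\ell$ and $\phi=\rho^{1/2}u$, then
\[
\norm{\phi}_{L^2}\le C\norm{1_\cC u}_\scrX,\qquad
\norm{P\phi}_{L^2}\le C\norm{1_\cC(H_0-\lambda)u}_\scrX .
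\]
\end{proposition}

\begin{proof}
Let $X_2,\dots,X_n$ be a local $h_\rho$-orthonormal frame of $T\cB$. The fields
$e_0$, $e_1=\hat\p_\rho$, and $e_b=\hat X_b$, $2\le b\le n$, form an orthonormal
frame of $TM$ along $\cC$. Put $\gamma_\mu=\gamma(e_\mu)$ and
$\sigma=\gamma_0\gamma_1$.

We equip $\cS|_\cC$ with the positive product $(\cdot,\gamma_0\,\cdot)$, which
is equivalent to $(\cdot,\gamma(\nu)\,\cdot)$. We identify the fibers along
$\p_\rho$ smoothly and unitarily, by parallel transport for any metric
connection. For this product, $\gamma_0$ is Hermitian and
$\gamma_1,\dots,\gamma_n$ are skew-Hermitian. Hence $\sigma$ is a Hermitian
involution, and the endomorphisms $c_b=\gamma_1\gamma_b$ satisfy
\begin{equation}\label{cb}
c_b^*=-c_b,\qquad c_bc_{b'}+c_{b'}c_b=-2\delta_{bb'},\qquad
\sigma c_b=-c_b\sigma .
\end{equation}

Consider $\Theta=\cL_K-\nabla_K$. It is skew for $(\cdot,\cdot)$, and
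\[
[\Theta,\gamma(X)]=\gamma([K,X]-\nabla_KX)=-\gamma(\nabla_XK).
\]
On the other hand, $\sigma$ is also skew for $(\cdot,\cdot)$, and
$[\sigma,\gamma_0]=-2\gamma_1$, $[\sigma,\gamma_1]=-2\gamma_0$,
$[\sigma,\gamma_b]=0$. Comparing with \eqref{boost}, we find that
\begin{equation}\label{Theta}
\Theta|_\cB=\tfrac{\kappa}{2}\sigma+\jj\Xi,
\end{equation}
where $\Xi$ commutes with Clifford multiplication and is symmetric for
$(\cdot,\cdot)$. It is therefore Hermitian for the positive product as well.

Let $\psi=e^{-\jj\lambda t}u$ and $\omega=\lambda-\Omega\cdot\ell$. Then
$\c L$-invariance of the type gives $\cL_K\psi=-\jj\omega\psi$, that is,
$\nabla_K\psi=-(\jj\omega+\Theta)\psi$. On $\cC\setminus\cB$ we have
\[
\jj\gamma_1\cD\psi
=\nabla_{e_1}\psi-\sigma\nabla_{e_0}\psi-\sum_bc_b\nabla_{e_b}\psi
+\jj\gamma_1W\psi .
\]
We examine the first three terms modulo endomorphisms which are smooth on $\cC$.
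By Lemma~\ref{lemma-collar},
$\nabla_{\hat X}\psi=\nabla_Xu-\theta(X)(\jj\omega+\Theta)u$.
So the first term is $\p_\rho u$, and the sum is $\sum_bc_b\nabla_{X_b}u$.
By \eqref{cb}, this last operator is elliptic on $\cB$, and it differs by an
endomorphism from its formally self-adjoint part in $L^2(\cB,h_0)$. We call that
part $A(\rho)$. Finally, by \eqref{Theta},
\[
-\sigma\nabla_{e_0}\psi=N^{-1}\sigma(\jj\omega+\Theta)u
\equiv\rho^{-1}(\tfrac12+\jj L)u,
\qquad L=\kappa^{-1}\sigma(\omega+\Xi)\big|_\cB .
\]
The endomorphism $L$ is Hermitian and anticommutes with the $c_b$ on $\cB$.
We have shown that
\[
\jj\gamma_1\cD\psi=\p_\rho u+\rho^{-1}(\tfrac12+\jj L)u-A(\rho)u+V_1u,
\]
where $V_1$, which contains $W$, is smooth for $\rho>0$ and bounded.

Multiply this equality by $-\rho^{3/2}$, and use $\p_r=-\rho\p_\rho$ and
\eqref{def-H0}. With $V=-\rho V_1$, the result is
\[
P\phi=\phi'-\jj L\phi+\rho A(\rho)\phi+V\phi
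=-\jj\,\frac{\rho}{a}\,\gamma_1\gamma(\nu)\,\rho^{1/2}(H_0-\lambda)u .
\]
The operator $P$ satisfies Definition~\ref{def-P}. The two estimates follow
because $\rho/a$ is bounded and $\rho\,|dr|=|d\rho|$.
\end{proof}

\begin{remark}
The eigenspaces of $\sigma$ are the ingoing and outgoing channels, and $\Xi$ is
the gauge potential of the horizon. The mass only appears in $V$. The frequency
at which bosonic hair occurs corresponds to $L=0$, a value which plays no
special role in Theorem~\ref{th-carleman}.
\end{remark}

\section{Absence of singular spectrum}\label{sect-ac}

In this section we prove Theorem~\ref{th-ac}. The subspaces
$\scrX_\ell=\Pi_\ell\scrX$ reduce $H$, and $H$ acts on its domain as $H_0$ in
the sense of distributions. We first show that singular spectrum produces very
accurate approximate eigenfunctions.

\begin{lemma}\label{lemma-quasi}
Suppose that $H|_{\scrX_\ell}$ is not purely absolutely continuous. Then there
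are $\lambda\in\R$ and smooth sections
$u_\varepsilon\in\scrX_\ell\cap D(H)$ such that, as $\varepsilon\to0$, the
$u_\varepsilon$ converge in $C^\infty_{\mathrm{loc}}(\Sigma)$ to some $u\neq0$
and
\begin{equation}\label{quasi}
\norm{(H-\lambda)u_\varepsilon}_\scrX
\big(\norm{u_\varepsilon}_\scrX+\norm{(H-\lambda)u_\varepsilon}_\scrX\big)
\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose a nonzero $f\in\scrX_\ell$ whose spectral measure $\mu$ is singular and
has bounded support. The map $U:\,b\mapsto b(H)f$ is an isometry from $L^2(\mu)$
into $\scrX_\ell$, and each $H^jU$ is bounded.

Let $O_1\subset O_2\subset\cdots$ be smooth relatively compact domains
exhausting $\Sigma$. By Lemma~\ref{lemma-reg}, $U$ is bounded into $H^s(O_j)$
for every $s$. The embedding $H^{j+n}(O_j)\subset H^j(O_j)$ is Hilbert--Schmidt,
hence so is $U:\,L^2(\mu)\to H^j(O_j)$. Thus there is a kernel
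$k_j\in L^2(\mu;H^j(O_j))$ with
\[
(Ub)|_{O_j}=\int k_j(\lambda)\,b(\lambda)\,d\mu(\lambda).
\]
Since $U1=f\ne0$, some $k_j$ is nonzero on a set of positive measure.

Write $I_\varepsilon=[\lambda-\varepsilon,\lambda+\varepsilon]$. By the
Lebesgue--Besicovitch differentiation theorem, for $\mu$-almost every $\lambda$
and all $j$, the $\mu$-average of $k_j$ over $I_\varepsilon$ converges to
$k_j(\lambda)$ in $H^j(O_j)$. Since $\mu$ is singular, we also have
$\varepsilon/\mu(I_\varepsilon)\to0$ for $\mu$-almost every $\lambda$. Fix a
point $\lambda$ with both properties at which some $k_j$ is nonzero, and put
\[
u_\varepsilon=\frac{1_{I_\varepsilon}(H)f}{\mu(I_\varepsilon)} .
\]
The restrictions of $u_\varepsilon$ to the $O_j$ are the above averages, so
$u_\varepsilon$ has a nonzero limit in $C^\infty_{\mathrm{loc}}$. Finally,
$\norm{u_\varepsilon}_\scrX^2=1/\mu(I_\varepsilon)$ and
$\norm{(H-\lambda)u_\varepsilon}_\scrX\le\varepsilon\norm{u_\varepsilon}_\scrX$.
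The expression in \eqref{quasi} is thus at most
$\varepsilon(1+\varepsilon)/\mu(I_\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-ac}]
Suppose that some $H|_{\scrX_\ell}$ is not purely absolutely continuous, and
take $\lambda$, $u_\varepsilon$, and $u$ from Lemma~\ref{lemma-quasi}. The limit
$u$ is of type $\ell$, and $H_0u=\lambda u$ by \eqref{quasi}. At one component
of $\p\Sigma$, Proposition~\ref{prop-normal} gives a horizon operator $P$ and
sections $\phi_\varepsilon=\rho^{1/2}u_\varepsilon$ and $\phi=\rho^{1/2}u$, with
$P\phi=0$. Lemma~\ref{lemma-sign} and \eqref{quasi} show that, for each
$r\ge r_1$,
\[
E_0[\phi](r)=\lim_{\varepsilon\to0}E_0[\phi_\varepsilon](r)\le0 .
\]
By Proposition~\ref{prop-rellich} and Lemma~\ref{lemma-ucp}, $u=0$. This
contradiction proves that $H$ is purely absolutely continuous.

By the Riemann--Lebesgue lemma, $e^{-\jj tH}$ tends weakly to zero. For a
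bounded interval $I$, the operator $1_\cK1_I(H)\Pi_\ell$ is compact, by
Lemma~\ref{lemma-reg} and the Rellich--Kondrachov theorem. Hence \eqref{decay}
holds on the range of $1_I(H)\Pi_\ell$. These ranges span a dense subspace of
$\scrX$, so \eqref{decay} holds for all $u$.
\end{proof}

\section{Solutions with periodic current}\label{sect-hair}

In this section we prove Theorem~\ref{th-hair}, under whose hypotheses we work
throughout. We take the collars of Lemma~\ref{lemma-collar} to be disjoint, and
we extend functions on $\Sigma$ to $\Mext$ independently of $t$.

Such a function $\chi$ satisfies $a\,\nu(\chi)=-\beta(\chi)$. By \eqref{def-H0},
\begin{equation}\label{symbol}
[H_0,\chi]=\jj a\,\gamma(\nu)\gamma(\grad\chi).
\end{equation}
It follows that, for every future causal vector $X$,
\begin{equation}\label{speed}
|[H_0,\chi]|\le a|d\chi|+|\beta(\chi)|,\qquad
a|X(\chi)|\le-g(X,\nu)\,\big(a|d\chi|+|\beta(\chi)|\big).
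\end{equation}
By completeness, there are functions $\chi_j\in C_c^\infty(\overline\Sigma)$
with $0\le\chi_j\le1$ and $|d\chi_j|\le C$ which, for large $j$, equal $1$ on
any given compact subset of $\overline\Sigma$.

Let $\bar J$ be the average of $J$ over the action of $[0,p]\times\TT^k$.
It is smooth on $\Mext$, $G$-invariant, divergence-free, and future causal or
zero. Since $G$ preserves $\cH^+$, the field $\bar J$ is locally bounded near
$\cH^+$. Its charge outside some compact subset of $\overline\Sigma$ is finite.

\begin{lemma}\label{lemma-boost}
On each collar, $-g(\bar J,e_0-e_1)$ is bounded.
\end{lemma}

\begin{proof}
For small $\delta>0$, the map
\[
(x_+,x_-,y)\longmapsto\exp_y\big(x_+(\nu+\mathbf n)+x_-(\nu-\mathbf n)\big),
\qquad|x_\pm|<2\delta,\quad y\in\cB,
\]
defines coordinates near $\cB$. By \eqref{boost}, the flow of $K$ at time $s$ is
$(x_+,x_-,y)\mapsto(e^{\kappa s}x_+,e^{-\kappa s}x_-,y)$. On the collar,
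$x_\pm=\pm\rho/2+O(\rho^2)$ and $e_0-e_1=\p_{x_-}+O(\rho)$.

Given a point of the collar with small $\rho>0$, apply the flow with
$e^{\kappa s}=\delta/x_+=O(1/\rho)$. As $\rho\to0$, the image points lie in
$\Mext$ and approach the compact subset $\{x_+=\delta,\ x_-=0\}$ of $\cH^+$.
The image of $e_0-e_1$ stays bounded, because its only expanded component was
$O(\rho)$. The lemma follows from the invariance of $g$ and $\bar J$.
\end{proof}

\begin{lemma}\label{lemma-charge}
One has $\int_0^p\norm{\psi(t)}_\scrX^2\,dt<\infty$.
\end{lemma}

\begin{proof}
The divergence theorem on $[0,1]\times\Sigma$ gives
\begin{equation}\label{div}
\int_\Sigma\bar J(\chi)\,a\,d\mathrm{vol}_\Sigma=0,\qquad
\chi\in C_c^\infty(\Sigma).
\end{equation}
On a collar the function $\rho$ is $G$-invariant, so $\grad\rho=e_1$.
Contracting $d\mathrm{vol}_g$ with $K$ shows that
$a\,d\mathrm{vol}_\Sigma=N\,d\rho\,d\mathrm{vol}_{h_\rho}$. Taking
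$\chi=\chi(\rho)$ in \eqref{div}, we see that the outward flux
\[
\cF_\cB=\int_{\{\rho\}\times\cB}N\,g(\bar J,e_1)\,d\mathrm{vol}_{h_\rho}
\]
does not depend on $\rho$. Put $q=-g(\bar J,e_0)\ge0$. By
Lemma~\ref{lemma-boost},
\begin{equation}\label{flux}
\int_{\{\rho\}\times\cB}Nq\,d\mathrm{vol}_{h_\rho}+\cF_\cB\le C\rho .
\end{equation}
Letting $\rho\to0$ gives $\cF_\cB\le0$.

Now let $\eta$ be a smooth function which vanishes near $\p\Sigma$, depends only
on $\rho$ in each collar, and equals $1$ outside the collars. For large $j$,
\eqref{div} with $\chi=\eta\chi_j$ reads
\[
\sum_\cB\cF_\cB=-\int_\Sigma\bar J(\chi_j)\,a\,d\mathrm{vol}_\Sigma .
\]
By \eqref{speed} and (A4), the right-hand side is bounded by a constant times
the charge of $\bar J$ on the support of $d\chi_j$, which tends to zero. Hence
each $\cF_\cB$ vanishes.

Since $N\ge\rho/C$, \eqref{flux} now shows that the integrals of $q$ over the
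level sets of $\rho$ are bounded. On the collars, $q$ is comparable to
$-g(\bar J,\nu)$. Thus $\bar J$ has finite charge on $\Sigma$, and this charge
equals $p^{-1}\int_0^p\norm{\psi(t)}_\scrX^2\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-hair}]
On a component $\cB$ we have $\beta=-\sum_j\Omega_j\Phi_j$, which is tangent to
$\cB$. Hence $a+|\beta(\rho)|\le C\rho$ on the collars. Let $\eta_0$ be a smooth
function with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on
$[2,\infty)$. For large $j$, define $\zeta_j\in C_c^\infty(\Sigma)$ as
$\eta_0(j\rho)$ on the collars and as $\chi_j$ elsewhere. By \eqref{speed}, the
commutators $[H_0,\zeta_j]$ are uniformly bounded. Moreover, $\zeta_j=1$ on any
compact subset of $\Sigma$ for large $j$. So $\zeta_j\to1$ and
$[H_0,\zeta_j]\to0$ strongly in $\scrX$.

As in \cite{Chernoff}, this implies that $H_0$ is essentially self-adjoint.
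Indeed, if $u\in D(H_0^*)$, then $\zeta_ju\to u$ in the graph norm, and each
$\zeta_ju$ is in the domain of the closure by the Friedrichs mollifier lemma.
The closure $H$ commutes with $\TT^k$, so Theorem~\ref{th-ac} applies to it.

By Lemma~\ref{lemma-charge} and periodicity, $\norm{\psi(t)}_\scrX$ is locally
integrable in $t$. Choose $t_0$ with $\psi(t_0)\in\scrX$. We have
$\jj\p_t(\zeta_j\psi)=H(\zeta_j\psi)-[H_0,\zeta_j]\psi$. Duhamel's formula and
dominated convergence give, for $t\ge t_0$,
\[
\norm{\zeta_j\psi(t)-e^{-\jj(t-t_0)H}\zeta_j\psi(t_0)}_\scrX
\le\int_{t_0}^t\norm{[H_0,\zeta_j]\psi(s)}_\scrX\,ds\longrightarrow0 .
\]
Hence $\psi(t)=e^{-\jj(t-t_0)H}\psi(t_0)$. By \eqref{decay}, the charge of
$\psi(t)$ in any compact subset of $\Sigma$ tends to zero as $t\to\infty$.
This charge is periodic in $t$, so it vanishes identically, and $\psi=0$.
\end{proof}

\appendix

\section{Appendix: Regularity and unique continuation in the exterior}
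\label{sect-ucp}

The operator $H_0$ need not be elliptic in an ergoregion. Condition (A3)
restores ellipticity on sections of a fixed type, and this is its only use.

\begin{lemma}\label{lemma-reg}
Let $s\ge0$ be an integer. If $u$ is of type $\ell$ and
$H_0^ju\in L^2_{\mathrm{loc}}(\Sigma)$ for $0\le j\le s$, then
$u\in H^s_{\mathrm{loc}}(\Sigma)$. For open sets $O\Subset O'\Subset\Sigma$,
\[
\norm{u}_{H^s(O)}\le C(s,\ell,O,O')\sum_{j=0}^s\norm{H_0^ju}_{L^2(O')} .
\]
\end{lemma}

\begin{proof}
Let $\xi\ne0$ be a covector on $\Sigma$, extended to $TM$ by $\xi(T)=0$.
By \eqref{symbol}, the principal symbol of $H_0$ at $\xi$ is a nonzero multiple
of $\gamma(\nu)\gamma(\xi^\sharp)$. If $\xi(\Phi_j)=0$ for all $j$, then by (A3)
$\xi$ annihilates a timelike vector. So $\xi^\sharp$ is spacelike, and
$\gamma(\xi^\sharp)$ is invertible.

The first order system $(H_0,\cL_{\Phi_1},\dots,\cL_{\Phi_k})$ therefore has an
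injective principal symbol. All the sections $H_0^ju$ are of type $\ell$, and
the lemma follows from interior elliptic regularity by induction on $s$.
\end{proof}

We use Aronszajn's theorem for systems \cite{Aronszajn} in the following form.
Let $Q$ be a scalar second order elliptic operator with smooth real coefficients
on a connected open subset of Euclidean space. If a smooth vector-valued
function satisfies $|Q\psi|\le C(|\psi|+|\p\psi|)$ and vanishes on a nonempty
open subset, then it vanishes identically.

\begin{lemma}\label{lemma-ucp}
Let $u$ be a smooth section of type $\ell$ with $H_0u=\lambda u$. If $u$
vanishes on a nonempty open subset of $\Sigma$, then $u=0$.
\end{lemma}

\begin{proof}
The section $\psi=e^{-\jj\lambda t}u$ solves $\cD\psi=0$ on $\Mext$. Applying
$\cD$ again shows that, in a local trivialization,
$g^{\mu\nu}\p_\mu\p_\nu\psi$ is a linear expression in $\psi$ and $\p\psi$ with
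smooth coefficients. Near any point, some generator $X$ of $G$ is timelike.
Since $\cL_X\psi$ is a constant multiple of $\psi$, the term
$X^\mu X^\nu\p_\mu\p_\nu\psi$ is an expression of the same kind. The matrix
\[
g^{\mu\nu}+2\,|g(X,X)|^{-1}X^\mu X^\nu
\]
is positive definite, so Aronszajn's theorem applies near this point. The set of
points near which $\psi$ vanishes is thus open, closed, and nonempty, and
$\Mext$ is connected.
\end{proof}

\end{document}
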